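\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DMex}{Running example: De Morgan algebras}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Pa}{\mathbf{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\MT}{\underset{\sim}{\mathbf{M}}{}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SX}{\mathcal{S}_{\X}}
\DeclareMathOperator{\ISP}{\mathbb{ISP}}
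\DeclareMathOperator{\im}{im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A Direct Proof for the Test Spaces Method]{A Direct Proof of the Correctness of the Test Spaces Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Test Spaces Method of Cabrer, Freisberg, Metcalfe, and Priestley uses a strong natural duality to compute the smallest set of algebras in which the admissibility of quasi-identities can be checked. This paper gives a short, self-contained proof that the method is correct. The proof compares the output directly with an arbitrary generating set, and needs neither congruence lattices, nor subdirect decompositions, nor the Metcalfe--R\"othlisberger characterisation of minimal generating sets. It applies to all strong dualities, including those with partial operations, for which an example shows how one step of the method must be read.
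\end{abstract}

\maketitle

\section{Introduction}

A rule is admissible for a logic if the theorems of the logic are closed under it. The notion goes back to Lorenzen~\cite{Lor55} and is treated at length by Rybakov~\cite{Ryb97}. In algebraic terms, the admissible rules are the quasi-identities that hold in free algebras. For the quasivariety generated by a finite $s$-generated algebra $\M$, the free algebra on $s$ generators suffices. This algebra is finite, but usually too large to compute with.

Metcalfe and R\"othlisberger~\cite{MR13} proved that there is a unique smallest set of finite algebras in which exactly the admissible quasi-identities hold, and gave algorithms that extract it from the free algebra. Cabrer and Metcalfe~\cite{CM15} brought natural dualities to the study of admissibility. Cabrer, Freisberg, Metcalfe, and Priestley~\cite{CFMP} then devised the \emph{Test Spaces Method}, which finds the same set by working in a dual structure with at most $|M|^s$ points. The method was later applied to Sugihara algebras in~\cite{CP18}.

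The correctness of the method is the main result of~\cite{CFMP}, and I know of no proof other than the one given there. That proof matches substructures with congruences, restricts the correspondence to relative congruences, and deduces that the output consists of relatively subdirectly irreducible algebras. It then invokes the characterisation of minimal generating sets in~\cite[Theorem~4]{MR13}. This in turn is proved by decomposing a competing generating set, using Caicedo's subdirect decomposition theorem~\cite{Cai80}, and then embedding the members of each set into members of the other.

This paper shows that the passage through congruences and subdirect products can be omitted. The method selects join-irreducible elements of a certain lattice of substructures. Any competing generating set expresses each of these elements as a join of images of its own dual spaces, so one of the images is the whole element. Hence every algebra in the output embeds into a member of the competing set, and minimality and uniqueness follow together by cancelling isomorphic pairs. The reduction of admissibility to one finite algebra is obtained in the same language, by extending evaluation maps. From duality theory the proof takes only the definition of a strong duality and the description of free algebras. The result is stated as Theorem~\ref{t:main}.

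Several ingredients have antecedents. Proposition~\ref{p:separate} is a form of~\cite[Proposition~5.2]{CFMP}, proved here without congruences, and images of powers of the alter ego are already used in~\cite{CM15}. The embedding step is the dual counterpart of a standard fact about relatively subdirectly irreducible algebras~\cite[Proposition~3.1.6]{Gor98}. Proposition~\ref{p:cancel} is a one-sided version of the count in~\cite[Theorem~4]{MR13}. None of these results is assumed.

\section{Admissibility and minimal generating sets}

Throughout, $\M$ is a finite algebra in a finite language and $\CA=\ISP(\M)$. Empty products are allowed, so an algebra belongs to $\ISP(\K)$ exactly when its homomorphisms into members of $\K$ separate its points. Two finite sets $\K$ and $\CL$ of finite algebras satisfy the same quasi-identities if and only if $\ISP(\K)=\ISP(\CL)$ (see~\cite[Sections~IV.6 and~V.2]{BS81}).

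Let $\F(m)$ be the algebra of $m$-ary term functions of $\M$, that is, the free algebra of $\CA$ on $m$ generators. The value $m=0$ is permitted if the language has constants. A quasi-identity is \emph{admissible} in $\CA$ if every substitution that turns its premises into identities of $\M$ does the same for its conclusion. Substituting $m$-ary terms for its finitely many variables amounts to evaluating it in $\F(m)$. So the definition can be restated as follows:
\begin{equation}\label{eq:adm}
\text{a quasi-identity is admissible} \iff \text{it is valid in $\F(m)$ for all $m$.}
\end{equation}

For a finite set $\K$ of finite algebras, let $[\K]$ be the multiset of their cardinalities. Write $[\K]<_m[\CL]$ if these multisets differ and the largest number at which they differ occurs more often in $[\CL]$. This is the multiset order of~\cite{DM79}. Following~\cite{MR13}, call $\K$ a \emph{minimal generating set} for $\ISP(\K)$ if $[\K]\leq_m[\CL]$ for every finite set $\CL$ of finite algebras with $\ISP(\CL)=\ISP(\K)$.

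\begin{prop}\label{p:cancel}
Let $\K$ and $\CL$ be finite sets of finite algebras. Suppose that no member of $\K$ embeds into another, and that each member of $\K$ embeds into a member of $\CL$. Then either $\K$ and $\CL$ coincide up to isomorphism, or $[\K]<_m[\CL]$.
\end{prop}

\begin{proof}
Cancel a member of $\K$ against an isomorphic member of $\CL$ for as long as this is possible. Suppose that $\A\in\K$ survives, and embed it into some $\B\in\CL$. Then $\B$ survives, since otherwise $\A$ would embed into another member of $\K$. So $\A\not\cong\B$, and $|A|<|B|$. Hence, if anything survives, the largest survivors all lie in $\CL$, which gives $[\K]<_m[\CL]$.
\end{proof}

\section{Natural dualities}

The reference for this section is~\cite{CD98}. An \emph{alter ego} $\MT$ of $\M$ is a discretely topologised structure on the set $M$. It may have operations, partial operations, and relations; the relations, and the graphs of the operations and partial operations, must be subalgebras of finite powers of $\M$. Let $\CX$ be the category of isomorphic copies of closed substructures of non-zero powers of $\MT$, with continuous structure-preserving maps as morphisms. The empty structure is included when there are no nullary operations. There are contravariant functors $\D\colon\CA\to\CX$ and $\E\colon\CX\to\CA$, given on objects by
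\[
\D(\A)=\CA(\A,\M)\leq\MT^{A}
\qquad\text{and}\qquad
\E(\X)=\CX(\X,\MT)\leq\M^{X},
\]
and on morphisms by composition. Assume from now on that $\MT$ yields a \emph{strong duality}, that is (see~\cite[Section~3.2]{CD98}):
\begin{enumerate}
\item[(S1)] the evaluation maps $\A\to\E\D(\A)$ and $\X\to\D\E(\X)$ are isomorphisms, so that $\D$ and $\E$ form a dual equivalence;
\item[(S2)] $\MT$ is injective in $\CX$: morphisms into $\MT$ extend along embeddings.
\end{enumerate}
As in any natural duality, $\E(\MT^m)\cong\F(m)$ \cite[Corollary~2.2.4]{CD98}. Here $\MT^0$, when it is needed, is the one-point structure $\D(\F(0))$.

Below, \emph{structure} means a finite member of $\CX$, so topology can be ignored. The substructure generated by a set $S$ is written $\langle S\rangle$. Two morphisms that agree on $S$ also agree on $\langle S\rangle$, because the points at which they agree form a substructure.

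\begin{DMex}
The variety of De Morgan algebras is $\ISP(\M)$, where $\M$ is the four-element Boolean lattice on $\{0,a,b,1\}$, with its bounds as constants and with a negation that swaps $0$ and $1$ and fixes $a$ and $b$. A strong duality is given by $\MT=(M;g,\preccurlyeq)$, where $g$ swaps $a$ and $b$ and fixes $0$ and $1$, and $\preccurlyeq$ has bottom $b$ and top $a$, with $0$ and $1$ incomparable~\cite[Section~4.3]{CD98}. The algebra $\M$ is $2$-generated. Its free algebra $\F(2)$ has $168$ elements, whereas $\MT^2$ has $16$.
\end{DMex}

\section{Dual description of minimal generating sets}\label{s:dual}

Say that a set $\CY$ of structures \emph{covers} a structure $\Z$ if $\Z$ is generated by the images of the morphisms from members of $\CY$ to $\Z$. Braces are dropped when $\CY$ is a singleton. Call $\Z$ a \emph{morphic image} of $\Y$ if $\Z=\langle\im\phi\rangle$ for a single morphism $\phi\colon\Y\to\Z$. If $\MT$ has no partial operations, then images are substructures and this just says that $\phi$ is surjective. The general case is discussed in Section~\ref{s:case}.

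\begin{prop}\label{p:separate}
The images of a family of morphisms $\phi_i\colon\Y_i\to\Z$ generate $\Z$ if and only if the homomorphisms $\E(\phi_i)$ separate the points of $\E(\Z)$.
\end{prop}

\begin{proof}
Let $\W$ be the substructure generated by the images, and let $\iota\colon\W\to\Z$ be the inclusion. Elements $a,b\in\E(\Z)$ satisfy $a\circ\phi_i=b\circ\phi_i$ for all $i$ exactly when they agree on $\W$. So the maps $\E(\phi_i)$ separate points if and only if the restriction map $\E(\iota)$ is injective. This map is surjective by (S2), so it is injective if and only if it is an isomorphism. By (S1), this happens if and only if $\iota$ is an isomorphism, that is, $\W=\Z$.
\end{proof}

By (S1), every homomorphism $\E(\Z)\to\E(\Y)$ has the form $\E(\phi)$. The proposition therefore gives the following.

\begin{coro}\label{c:dict}
Let $\Y$ and $\Z$ be structures and let $\CY$ be a set of structures.
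\begin{enumerate}
\item[\rm(a)] $\CY$ covers $\Z$ if and only if $\E(\Z)\in\ISP(\E(\CY))$. In particular, covering is transitive: if $\CY'$ covers every member of $\CY$, and $\CY$ covers $\Z$, then $\CY'$ covers $\Z$.
\item[\rm(b)] $\Z$ is a morphic image of $\Y$ if and only if $\E(\Z)$ embeds into $\E(\Y)$.
\end{enumerate}
\end{coro}

For a structure $\X$, let $\SX$ be the set of substructures of $\X$ that are covered by $\X$. These are the substructures generated by images of endomorphisms of $\X$, called $\X$-substructures in~\cite{CFMP}. They form a finite lattice with top $\X$ and bottom $\langle\emptyset\rangle$, in which a join is the substructure generated by the union. As usual, the bottom does not count as join-irreducible.

Let $\J$ be the set of maximal join-irreducible elements of $\SX$. Delete from $\J$, one at a time and for as long as possible, a structure that is a morphic image of another structure still present. Call the resulting set $\V$.

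\begin{prop}\label{p:min}
For any structure $\X$, the set $\E(\V)$ is a minimal generating set for $\ISP(\E(\X))$, and is the only one up to isomorphism.
\end{prop}

\begin{proof}
Every element of a finite lattice is a join of join-irreducibles, so $\J$ covers $\X$. By transitivity, each deletion preserves this property. Thus $\V$ covers $\X$, while $\X$ covers each member of $\V$. By Corollary~\ref{c:dict}, $\ISP(\E(\V))=\ISP(\E(\X))$, and no member of $\E(\V)$ embeds into another.

Now let $\CL$ be any finite set of finite algebras with $\ISP(\CL)=\ISP(\E(\X))$. Then $\CL\subseteq\CA$. By (S1) and Corollary~\ref{c:dict}(a), $\D(\CL)$ covers $\X$, and $\X$ covers each member of $\D(\CL)$. Take $\Y\in\V$. Since $\X$ covers $\Y$, so does $\D(\CL)$; that is,
\[
\Y=\bigvee\bigl\{\,\langle\im\phi\rangle \bigm| \B\in\CL,\ \phi\colon\D(\B)\to\Y\,\bigr\}.
\]
Each term of this join is covered by some $\D(\B)$, hence by $\X$, and so belongs to $\SX$. As $\Y$ is join-irreducible, it equals one of the terms. By Corollary~\ref{c:dict}(b), $\E(\Y)$ embeds into $\E\D(\B)\cong\B$ for some $\B\in\CL$. Proposition~\ref{p:cancel} now shows that $[\E(\V)]<_m[\CL]$ unless $\CL$ coincides with $\E(\V)$ up to isomorphism.
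\end{proof}

\section{The Test Spaces Method}

Suppose that $\M$ is generated by $s$ elements. A \emph{TS-configuration} $(\X,\gamma,\eta)$ consists of a substructure $\X$ of $\MT^s$, a surjective morphism $\gamma\colon\MT^s\to\X$, and an embedding $\eta\colon\D(\M)\to\X$. One always exists: take $\X=\MT^s$ and let $\eta$ evaluate endomorphisms of $\M$ at the $s$ generators.

\begin{prop}\label{p:ts}
If $(\X,\gamma,\eta)$ is a TS-configuration, then $\MT^s$ covers $\X$, and $\X$ covers $\MT^m$ for every $m$.
\end{prop}

\begin{proof}
The first claim is witnessed by $\gamma$. For the second, let $p\in M^m$. The map $e\mapsto(e(p_1),\dots,e(p_m))$ is a morphism $\D(\M)\to\MT^m$ that sends the identity of $\M$ to $p$. By (S2), applied in each coordinate, it extends along $\eta$ to a morphism $\X\to\MT^m$, whose image therefore contains $p$.
\end{proof}

Given the strong duality, the method of~\cite[Section~7]{CFMP} runs as follows.
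\begin{enumerate}
\item[1.] Form the structure $\D(\M)$.
\item[2.] Choose a TS-configuration $(\X,\gamma,\eta)$.
\item[3.] List the set $\J$ of maximal join-irreducible elements of $\SX$.
\item[4.] Reduce $\J$ to $\V$ by deleting morphic images, as in Section~\ref{s:dual}.
\item[5.] Return $\K=\E(\V)$.
\end{enumerate}
In practice $\X$ is chosen as small as possible, but the theorem holds for every choice.

\begin{thm}[{\cite{CFMP}}]\label{t:main}
Let $\M$ be a finite $s$-generated algebra, let $\MT$ yield a strong duality on $\ISP(\M)$, and let $\K$ be an output of the Test Spaces Method.
\begin{enumerate}
\item[\rm(a)] A quasi-identity is admissible in $\ISP(\M)$ if and only if it is valid in $\E(\X)$, if and only if it is valid in $\K$.
\item[\rm(b)] Up to isomorphism, $\K$ is the unique minimal generating set for $\ISP(\F(s))$. Equivalently, it is the unique smallest finite set of finite algebras, in the multiset order, in which exactly the admissible quasi-identities are valid.
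\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{p:ts} and Corollary~\ref{c:dict}(a), we have $\E(\X)\in\ISP(\F(s))$, and $\F(m)\in\ISP(\E(\X))$ for every $m$. Hence $\ISP(\E(\X))=\ISP(\F(s))$, and by~\eqref{eq:adm} the admissible quasi-identities are precisely those valid in $\E(\X)$. By Proposition~\ref{p:min}, $\K$ is the unique minimal generating set for this quasivariety.
\end{proof}

\begin{DMex}
As in~\cite{CFMP}, let $\X$ be the substructure of $\MT^2$ on $\{aa,ab,ba,00,bb\}$, and let $\eta(e)=(e(a),e(b))$. Let $\gamma$ fix $ab$ and $ba$, send $\{0,1\}^2$ to $00$, and send each remaining point to $aa$ or $bb$ according as it contains $a$ or $b$. Every endomorphism of $\X$ fixes $00$, the only fixed point of $g$ in $\X$. It is constant unless it also fixes $aa$ and $bb$. So $\SX$ is the chain
\[
\emptyset\subset\{00\}\subset\{aa,00,bb\}\subset X,
\]
and $\K$ consists of the ten-element algebra $\E(\X)$ alone.
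\end{DMex}

\section{A case study with partial operations}\label{s:case}

This section is not needed for the proof of Theorem~\ref{t:main}. It explains the meaning given above to \emph{morphic image}, a term that is not defined in~\cite{CFMP}. That paper works on the basis that $\D$ turns embeddings into surjections. Whenever this is so, (S1) and Proposition~\ref{p:separate} show that a morphism whose image generates its codomain is surjective, and our Step~4 deletes exactly the surjective images. This includes every alter ego without partial operations, and so all the case studies of~\cite{CFMP}. For general strong dualities, however, deleting only surjective images is not enough, even if $\X$ has minimum size.

Let $\C=(\{0,1,2\};t,\max,0)$, where $t(x,y,z)$ is $z$ if $x=y$ and $x$ otherwise. Let $\Pa$ be the subalgebra on $\{0,1\}$, and put $\M=\C\times\Pa$. The term $t$ makes the generated variety congruence permutable and congruence distributive, and makes every non-trivial subalgebra of $\C$ simple. It also provides the majority term $t(x,t(x,y,z),z)$. Every finite algebra with a majority term has a strong duality~\cite[Section~3.3]{CD98}; fix any strong duality for $\M$. The elements $(1,1)$ and $(2,0)$ generate $\M$, and no single element does, so take $s=2$.

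The algebra $\F(2)$ is a subdirect product of finitely many simple algebras. By permutability it is a direct product of simple algebras~\cite[Section~IV.10]{BS81}, and by distributivity each of its quotients is a direct factor. Since $\{0\}$ is a subalgebra of every algebra in the variety, each direct factor is a retract. Thus $\M$ is a retract of $\F(2)$. Dualising gives a TS-configuration with $\X\cong\D(\M)$, which is clearly of minimum size.

The four quotients of $\M$ are $\M$, $\C$, $\Pa$, and the trivial algebra, and all of them embed into $\M$. The substructures of $\D(\M)$ correspond, with the order reversed, to the congruences of $\M$ whose quotients lie in $\CA$ \cite[Theorem~3.2.1]{CD98}. Hence $\SX$ is a four-element Boolean lattice, and $\J$ consists of copies of $\D(\C)$ and $\D(\Pa)$. A homomorphism between any two of $\C$ and $\Pa$ is either constantly $0$ or a strictly increasing map fixing $0$, and all such maps are homomorphisms. Counting them gives
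\[
|\D(\C)|=2\cdot1=2
\qquad\text{and}\qquad
|\D(\Pa)|=3\cdot2=6.
\]
So there is no surjection from $\D(\C)$ onto $\D(\Pa)$. There is no surjective morphism in the other direction either, since $\C$ does not embed into $\Pa$. Deleting only surjective images would therefore return $\{\C,\Pa\}$, although $\{\C\}$ generates the same quasivariety. With the definition of Section~\ref{s:dual}, the structure $\D(\Pa)$ is deleted and the output is $\{\C\}$, as it should be.

\section{Concluding remarks}

The proof separates the roles of the hypotheses. The TS-configuration is used only in Proposition~\ref{p:ts}, where it suffices that $\MT^s$ covers $\X$ and that $\D(\M)$ embeds into $\X$. Conditions (S1) and (S2) are applied only to finite objects. The multiset order enters only through Proposition~\ref{p:cancel}, and the fact behind it does not mention that order: each algebra returned by the method embeds into a member of every finite set of finite algebras that checks admissibility.

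\end{document}
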